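\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Dade's Conjecture with Galois Action and Schur Indices]{Dade's Invariant Conjecture with Galois Action and Schur Indices for the Ree Groups ${}^2F_4(q^2)$ in Defining Characteristic}
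\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Himstedt and Huang proved Dade's invariant conjecture for ${}^2F_4(2^{2n+1})$, $n>0$, at the prime $2$. We show that the characters counted by the conjecture can be matched in a way that also respects the $2$-adic Galois group, $2$-adic Schur indices, Clifford theory over $\Q_2$, and a congruence of degrees modulo $2^{n+1}$. Consequently the refinements of Dade's conjecture by character fields and Schur indices hold at the prime $2$ for every almost simple group with such a socle.
\end{abstract}

\maketitle

\section{Introduction}

Dade's conjectures \cite{Da1}, \cite{Da2} predict that the characters of a given defect in a $p$-block are counted by an alternating sum over chains of $p$-subgroups. The invariant form also records the action of outer automorphisms. Arithmetic invariants of the characters are expected to cancel in these sums as well. Following work on the McKay conjecture \cite{IN}, \cite{Na}, Uno \cite{Uno} added congruences of degrees and $p$-adic Galois automorphisms. Turull added $p$-adic Schur indices to the McKay conjecture \cite{Tu1}, and proved the corresponding form of Dade's conjecture for $p$-solvable groups \cite{Tu2}.

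Let $G={}^2F_4(2^{2n+1})$ with $n>0$. The invariant conjecture for $G$ is due to An \cite{An} for odd $p$ and to Himstedt and Huang \cite{HH} for $p=2$. For $p=2$ the arithmetic refinements are known at the largest defect, that is, for characters of odd degree: see Johansson \cite{Jo} for the Galois action, and Farmar and Taylor \cite{FT} for Schur indices. Zhou \cite{Zh} treats the Galois version of Alperin's weight conjecture, which does not separate defects.

Here we prove the refinements for $p=2$ at every defect, simultaneously with the action of $\Aut(G)$. Theorem~\ref{thm:main} gives a defect-preserving bijection which commutes with outer and Galois automorphisms and preserves a cohomology class governing both Schur indices and extensions. It also satisfies a congruence modulo $2^{n+1}$, in place of the usual congruence modulo $p$, which is empty for $p=2$. The modulus is best possible. The refined conjecture then follows for all groups between $G$ and $\Aut(G)$.

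We use the description of $\Irr(G)$ in \cite{HH}, and the idea from that paper of cancelling characters induced from a Borel subgroup. The remaining characters of the parabolic subgroups are found by Clifford theory, without their character tables. Two features have no counterpart in \cite{HH} or among the characters of odd degree. One character on each side has Schur index $2$ over $\Q_2$. Also, if $3\mid 2n+1$, two characters on each side acquire a larger field of values when extended to the field automorphisms. We compare these by means of Webb's exact sequence \cite{We} and a count in the style of Kn\"orr and Robinson \cite{KR}. For the rationality of unipotent characters and their extensions, see also \cite{Ge} and \cite{DM}.

One would like to have the refined invariant conjecture for all groups of Lie type, and indeed for all finite groups. We do not prove this: Section~\ref{sec:action} is specific to the Ree groups.

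Section~\ref{sec:conj} formulates the refinement. Section~\ref{sec:lemmas} contains lemmas on Schur indices and extensions. In Section~\ref{sec:action} we determine the relevant sets of characters, and in Section~\ref{sec:main} we prove the theorem.

\section{The Refined Invariant Conjecture}\label{sec:conj}

Throughout, $n>0$, $f=2n+1$, $Q=q^2=2^f$ and $G={}^2F_4(Q)$. Let $\alpha$ be the field automorphism given by squaring, and put $O=\la\alpha\ra$. Then $|O|=f$ and $A:=G\rtimes O=\Aut(G)$.

Let $\zeta$ be a root of unity of order $|A|$ and let $K=\Q_2(\zeta)$. Characters take their values in $\Q(\zeta)\subset K$. We have
\[
\cH:=\Gal(K/\Q_2)=\la\phi\ra\times I,
\]
where $\phi$ squares the roots of unity of odd order and fixes those of $2$-power order, and the inertia group $I$ is a $2$-group. Put $\Gamma=O\times\cH$ and $\gamma=(\alpha,\phi)$.

Let $H$ be an $O$-stable subgroup of $G$. Then $x=(\beta,h)\in\Gamma$ acts on $\Irr(H)$ by $({}^x\psi)(\beta(g))=h(\psi(g))$. Stabilizers are indicated by subscripts. For $\psi\in\Irr(H)$ write
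\[
|H|/\psi(1)=2^{d(\psi)}r(\psi),\qquad r(\psi)\text{ odd}.
\]
We call $d(\psi)$ the \emph{defect} and $\pm r(\psi)\bmod 2^{n+1}$ the \emph{residue}. Let $m(\psi)$ be the Schur index over $\Q_2$.

Let $V$ be a $KH$-module affording $\psi$. For $x=(\beta,h)\in\Gamma_\psi$ there is an $h$-semilinear bijection $T_x$ of $V$ with $T_x(gv)=\beta(g)T_x(v)$, unique up to a scalar. The equations $T_xT_y=c(x,y)T_{xy}$ define a class
\[
c(\psi)\in H^2(\Gamma_\psi,K^\times).
\]
Its restriction to $\cH_\psi$ is, up to sign, the class of $\psi$ in the Brauer group of $\Q_2(\psi)$. So this restriction has order $m(\psi)$.

Consider $\Gamma$-stable sets of irreducible characters, taken from one or several groups. An \emph{equivalence} between two of them is a $\Gamma$-equivariant bijection preserving defects, residues and the classes $c$. In particular it preserves $O_\psi$, $\Q_2(\psi)$ and $m(\psi)$. Decomposition into orbits shows that the equivalence classes $[X]$ embed in a free abelian group, with disjoint union as addition. We write $[H]$ for $[\Irr(H)]$.

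Let $B$ be the standard Borel subgroup and $P_a,P_b$ the maximal parabolic subgroups above it. As recalled in \cite[Section~5]{HH}, every irreducible character of $G$ other than the Steinberg character $\St$ lies in the principal $2$-block. There are six classes of radical $2$-chains. Their normalizers are $G,B,B$ for even length and $P_a,P_b,B$ for odd length. So the refinement we shall prove is
\begin{equation}\label{eq:goal}
[G]-[\{\St\}]=[P_a]+[P_b]-[B].
\end{equation}
Dade's invariant conjecture is what remains of \eqref{eq:goal} if one keeps only the defects and the action of $O$.

\section{Lemmas on Schur Indices and Extensions}\label{sec:lemmas}

We use the following facts from \cite[Chapters 3 and 5]{Ya}. We always have $m(\psi)\le2$, and $m(\psi)=1$ if $\psi(1)$ is odd or $i=\sqrt{-1}\in\Q_2(\psi)$. If an irreducible character $\eta$ of a subgroup has multiplicity $k$ in $\psi$, then over any field containing the values of both, their Brauer classes differ by an element of order dividing $k$.

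\begin{lemma}\label{la:abelian}
Let $H=C\rtimes P$, with $C$ cyclic of odd order and $P$ an abelian $2$-group. Then $m(\psi)=1$ for all $\psi\in\Irr(H)$.
\end{lemma}

\begin{proof}
We have $\psi=\lambda^H$ for a linear character $\lambda$ of a normal subgroup containing $C$. All $H$-conjugates of $\lambda$ have the same $2$-part. So an element of the inertia group that fixes $\psi$ fixes $\lambda$, and $\Q_2(\lambda)/\Q_2(\psi)$ is unramified. The Brauer class of $\psi$ is that of a crossed product for this extension whose factor set consists of roots of unity \cite[Chapter~3]{Ya}. Such an algebra splits, because units are norms in an unramified extension.
\end{proof}

\begin{lemma}\label{la:class}
Let $H\le G$ be $O$-stable and $\psi\in\Irr(H)$.
\begin{enumerate}
\item[(i)] If $\gamma$ fixes $\psi$, then $\psi$ has a $\Gamma_\psi$-invariant extension to $HO_\psi$, and $c(\psi)$ is determined by $\Gamma_\psi$ and $m(\psi)$. It is trivial if $m(\psi)=1$.
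\item[(ii)] Suppose that $O_\psi=O$, $m(\psi)=1$ and $\Q_2(\psi)=K_3:=\Q_2(\mu_3)$, where $\mu_3$ is the group of cube roots of unity. Then $c(\psi)$ is determined by an element $\kappa(\psi)\in\mu_3/\mu_3^f$, and $\kappa({}^\phi\psi)=\kappa(\psi)^{-1}$. Moreover $\kappa(\psi)=1$ if and only if $\phi^2$ fixes some extension of $\psi$ to $HO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $O_\psi$ is cyclic, extensions exist, and $\Irr(O_\psi)$ permutes them regularly. As $\gamma$ acts on $\Irr(O_\psi)$ by squaring, it fixes exactly one extension $\tilde\psi$. The abelian group $\Gamma_\psi$ then fixes $\tilde\psi$ too.

Let $F$ be the fixed field of the image of $\Gamma_\psi$ in $\cH$. The irreducible character $\tilde\psi^{HO}$ has values in $F$, so twice this character is afforded by an $F[HO]$-module $Y$. Now $\Gamma_\psi$ acts semilinearly on $K\otimes_FY$. Hence it acts with factor set $c^{-1}$ on the two-dimensional space $\Hom_{KH}(V,K\otimes_FY)$. Taking determinants gives $c(\psi)^2=1$. Since $|\Gamma_\psi:\cH_\psi|$ is odd, $c(\psi)$ is determined by its restriction to $\cH_\psi$. Finally, the Brauer group of a local field has only one element of order $2$.

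(ii) Choose a $K_3$-form of $V$. Let $\cH_\psi$ act through this form, and choose $T_\alpha$ over $K_3$. The factor set then depends only on the scalar $\kappa=T_\alpha^f\in K_3^\times$, which we may change by any $f$-th power. In the extensions of $\psi$, the element $\alpha$ acts as $b^{-1}T_\alpha$, where $b\in K$ and $b^f=\kappa$.

The map $h\mapsto h(b)/b$ is a homomorphism from $I$ to a group of odd order, so $I$ fixes $b$. Hence the valuation of $\kappa$ is divisible by $f$. Principal units are $f$-th powers, so we may take $\kappa\in\mu_3$. An extension is fixed by $\phi^2$ exactly when $b\in K_3$. The assertions follow.
\end{proof}

\begin{lemma}\label{la:over}
Let $X$ and $X'$ be $\Gamma$-stable sets of irreducible characters.
\begin{enumerate}
\item[(i)] A bijection $X\to X'$ given by induction is an equivalence.
\item[(ii)] Let $O'\le O$. An equivalence $X\to X'$ yields a $\Gamma$-equivariant bijection between the irreducible characters of the groups $HO'$ lying over $X$ and those lying over $X'$. This bijection preserves defects, residues and Schur indices over $\Q_2$.
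\end{enumerate}
\end{lemma}

\begin{proof}
(i) The maps $a\otimes v\mapsto x(a)\otimes T_xv$ on the induced module have the same factor set as the $T_x$.

(ii) The class $c(\psi)$ defines a group extension of $\Gamma_\psi$ by $K^\times$. The extensions $\tilde\psi$ of $\psi$ to $HO'_\psi$ correspond to the splittings of this group over $O'_\psi$, compatibly with the action of $\Gamma_\psi$. We match them for one $\psi$ in each $\Gamma$-orbit, transport by $\Gamma$, and pass to $\chi=\tilde\psi^{HO'}$. This gives an equivariant bijection, with $d(\chi)=d(\psi)$ and $r(\chi)=|O'_\psi|\,r(\psi)$.

The group $\cH_\chi/(\cH_\chi\cap\cH_\psi)$ acts freely on the $O'$-orbit of $\psi$, so it has odd order. Therefore $m(\chi)$ is the Schur index of $\psi$ over $\Q_2(\chi,\psi)$. This depends only on $m(\psi)$ and $|\cH_\psi:\cH_\chi\cap\cH_\psi|$.
\end{proof}

Let $\Delta$ be the building of $G$. It is $A$-homotopy equivalent to the poset of nontrivial $2$-subgroups of $G$ \cite{TW}. Hence $\Delta^Y$ is contractible whenever $Y\le A$ and $O_2(Y)\ne1$.

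Call $\psi$ \emph{Hamiltonian} if $[\Q(\psi):\Q]$ is odd and $\psi$ has Schur index $2$ over both $\R$ and $\Q_2$. Define
\begin{align*}
k_1(H)&=\text{the number of $\cH$-orbits of $\psi\in\Irr(H)$ with $m(\psi)=2$},\\
k_2(H)&=\text{the number of Hamiltonian $\psi\in\Irr(H)$},\\
k_3(H)&=\text{the number of $\phi^2$-fixed $\chi\in\Irr(HO)$ of positive defect}.
\end{align*}

\begin{lemma}\label{la:local}
For $j=1,2,3$ we have $k_j(G)=k_j(P_a)+k_j(P_b)-k_j(B)$.
\end{lemma}

\begin{proof}
For $j=1,2$ we use Webb's theorem \cite[Theorem~A]{We} in the following form. Let $\mathcal X,\mathcal Y$ be classes of subgroups of $G$ closed under subgroups and conjugation, with $\Delta^Y$ contractible for $Y\in\mathcal X\setminus\mathcal Y$. If a Mackey functor $M$ is projective relative to $\mathcal X$ and vanishes on $\mathcal Y$, then there is an exact sequence
\[
0\to M(G)\to M(P_a)\oplus M(P_b)\to M(B)\to0.
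\]
We let $\mathcal X$ consist of the subgroups $C\rtimes P$ with $C$ cyclic of odd order and $P$ a $2$-group, and $\mathcal Y$ of those with $P$ abelian. The condition on $\Delta$ holds, since $[P,P]$ is normal in $C\rtimes P$.

Let $M_1(H)$ be the group of $\Q_2$-valued generalized characters of $H$, modulo the span of the characters of $\Q_2H$-modules. This is an $\F_2$-space of dimension $k_1(H)$.

Next let $\Sigma$ be the Sylow $2$-subgroup of $\Gal(\Q(\zeta)/\Q)$. Take the $\Sigma$-fixed generalized characters modulo $2$ and modulo traces from proper subgroups of $\Sigma$. This is a Mackey functor with basis the $\Sigma$-fixed irreducible characters. Its induction and restriction maps are given by multiplicities modulo $2$. Two basis elements joined by an odd multiplicity have the same Schur indices over $\R$ and over $\Q_2$. So the Hamiltonian characters span a subfunctor $M_2$, of dimension $k_2(H)$ at $H$.

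Both $M_j$ are modules over the Green functor of virtual permutation characters, localized at $2$. By the induction theorems of Solomon and Dress \cite{Dr}, they are projective relative to $\mathcal X$. They vanish on $\mathcal Y$ by Lemma~\ref{la:abelian}. This proves the cases $j=1,2$.

Now let $\delta$ be the alternating sum, over $A,BO,P_aO,P_bO$ with signs $+,+,-,-$, of the numbers of all $\phi^2$-fixed irreducible characters. By Brauer's permutation lemma we may count classes instead. Thus
\[
\delta=\frac1{|A|}\sum_{(g,h)}\bigl(1-\operatorname{Eu}(\Delta^{\la g,h\ra})\bigr),
\]
where $\operatorname{Eu}$ is the Euler characteristic and the sum is over the pairs in $A$ with $hgh^{-1}=g_2g_{2'}^4$. Pairs with $g_2\ne1$ contribute zero. So $\delta$ is unchanged if we count only classes of odd order, or equivalently $\phi^2$-fixed irreducible Brauer characters.

Write the four parabolic subgroups as $P_\Pi$ with $\Pi\subseteq\{a,b\}$. The standard torus of $B$ is the direct product $T=T_a\times T_b$ of its intersections with the derived groups of the two rank-one Levi subgroups. By the Curtis--Richen theorem \cite{Cu}, the simple $\overline{\F}_2P_\Pi$-modules correspond to pairs $(\lambda,\Theta)$, where $\Theta\subseteq\Pi$ and $\lambda\in\Irr(T)$ is trivial on $T_l$ for $l\in\Theta$. Here $\lambda$ is afforded by the unique $B$-stable line, and $P_\Theta$ is the stabilizer of that line.

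Through this line, the extensions of the module to $P_\Pi O_\lambda$ correspond to those of $\lambda$ to $TO_\lambda$. So the simple modules of $P_\Pi O$ correspond $\phi$-equivariantly to pairs $(\mu,\Theta)$, with $\mu\in\Irr(TO)$ trivial on $T_l$ for $l\in\Theta$. In the alternating sum only $\Theta=\{a,b\}$ survives. Hence $\delta$ is the number of $\phi^2$-fixed characters of $O$. By Lemma~\ref{la:class}(i), this is also the number of $\phi^2$-fixed characters of $A$ over $\St$. The characters over $\St$ are the only ones of defect zero in the four groups, so the case $j=3$ follows.
\end{proof}

\section{Action of Field and Galois Automorphisms on Irreducible Characters}\label{sec:action}

Call $\psi$ \emph{plain} if $\gamma$ fixes $\psi$ and $m(\psi)=1$. Then $c(\psi)=1$ by Lemma~\ref{la:class}(i). For a $\Gamma$-set $X$, let $Xz^d$ denote the class of a set of plain characters isomorphic to $X$, all of defect $d$ and residue $\pm1$. A factor $\rho$ indicates residue $\pm3$ instead.

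Products of $\Gamma$-sets are Cartesian, and $1$ is a point. Let $J=\{i,-i\}$ with trivial $O$-action, and let $\Lambda=\Irr(\F_Q^\times)$. A $\Gamma$-set on which $\gamma$ and $I$ act trivially is determined by the numbers of fixed points of $\alpha^e$ for $e\mid f$. For $\Lambda$ these numbers are $2^e-1$. Put
\begin{align*}
\Phi={}&Jz^{6f-n}+z^{7f}+z^{9f}
+\bigl(\Lambda+(1+\rho)z+2(1+\rho+J)z^2\bigr)z^{10f}\\
&+(\Lambda+1)z^{11f}+J(\Lambda+1)z^{12f-n}+(\Lambda+1)^2z^{12f}.
\end{align*}
We number the families $\chi_j$ of irreducible characters of $G$ as in \cite{HH}.

\begin{proposition}\label{prop:global}
The characters $\chi_{15},\chi_{16},\chi_{17}$ are $O$-fixed, of defect $10f$ and residue $\pm3$. The first two are conjugate with field $\Q(\mu_3)$, and $\chi_{17}$ is rational. The other characters in $\Irr(G)\setminus\{\St\}$ have the $\Gamma$-action, defects and residues described by $\Phi$.
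\end{proposition}

\begin{proof}
We verify the following table, in which Schur indices are disregarded.
\[
\begin{array}{|l|l|l|}\hline
\text{Defect}&\text{Families }\chi_j&\Gamma\text{-sets and residues}\\\hline
6f-n&19,20&J\\
7f&18&1\\
9f&31&1\\
10f&25,45,49&\Lambda\\
10f+1&7;\ \ 10&1;\ \ \rho\\
10f+2&5,6;\ \ 8,9;\ \ 11,12,13,14&2;\ \ 2\rho;\ \ 2J\\
11f&4,27,30,33&\Lambda+1\\
12f-n&2,3;\ \ 23,24,43,44,47,48&J;\ \ J\Lambda\\
12f&\text{semisimple characters}&(\Lambda+1)^2\\\hline
\end{array}
\]
The defects are those of \cite[Tables A.2--A.15]{HH}. Each $r(\chi)$ is a product of the numbers
\[
Q\pm1,\quad Q\pm2^{n+1}+1,\quad Q^2-Q+1,\quad Q^2+Q+1\pm2^{n+1}(Q+1),
\]
with one extra factor $3$ for $j=8,9,10,15,16,17$. This gives the residues.

The unipotent characters $\chi_1,\dots,\chi_{21}$ are $O$-fixed by \cite[Section~4]{HH}; note that $O$ has odd order and so cannot interchange $\chi_{15}$ and $\chi_{16}$. By \cite{Ma}, \cite{Ge}, their fields are $\Q(i)$ for $j=2,3,11,12,13,14,19,20$, are $\Q(\mu_3)$ for $j=15,16$, and are $\Q$ otherwise.

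The maximal tori of $G$ have odd order. Also, $\alpha$ comes from a Frobenius map that squares a reference torus and acts trivially on the Weyl group. Hence $\gamma$ and $I$ fix all Deligne--Lusztig characters and stabilize each Lusztig series. In a non-unipotent series the degrees are distinct, apart from the two characters corresponding to the cuspidal unipotent characters of a Suzuki factor of the centralizer. So $\gamma$ and $I$ fix all non-unipotent characters outside these pairs.

Each such pair takes two conjugate non-real values in $\Q(i)$ at some element. For $\chi_{43},\chi_{44},\chi_{47},\chi_{48}$, see the class $c_{1,11}$ in \cite[Table~B.12]{HH}. The characters $\chi_{23},\chi_{24}$ are Harish-Chandra induced from $P_b$. They take the values $\pm2^ni$ at a regular unipotent element, since that element lies in only one conjugate of $P_b$. Thus $I$ acts on each pair as on $J$, and $\gamma^f=\phi^f$ fixes both members. As $f$ is odd, so does $\gamma$. Since $|O|$ is odd, the union of the pairs is the product of $J$ with the set of their series.

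It remains to count the fixed points of $\alpha^e$. By \cite[Table~A.16]{HH} there are $2^e-1$ in the families $25,45,49$, which also index the series just considered. There are $2^e$ in the families $4,27,30,33$, and $2^{2e}$ among the semisimple characters.
\end{proof}

\begin{lemma}\label{la:rankone}
Let $H$ be $\SL_2(Q)$ or $\Sz(Q)$, with Borel subgroup $B_H$. All irreducible characters of $H$ and $B_H$ are plain, and $[H]=1+[B_H]$. Here $[B_H]$ is $(\Lambda+1)z^f$ or $(\Lambda+1)z^{2f}+Jz^{2f-n}$, respectively.
\end{lemma}

\begin{proof}
We use the character tables; see \cite{Su} for $\Sz(Q)$. The characters of odd degree of $H$ are fixed by $\gamma$ and $I$. They are indexed by the classes of elements of odd order, on which $\alpha$ acts by squaring. By Brauer's permutation lemma and Steinberg's tensor product theorem, $\alpha^e$ fixes $2^e$ such classes. The characters of odd degree of $B_H$ are the linear ones and one of degree $Q-1$. There remain the Steinberg character and, in the Suzuki case, two characters of each of $H$ and $B_H$ of degree $2^n(Q-1)$ with field $\Q(i)$.
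\end{proof}

We now recall the structure of the parabolic subgroups from \cite{Pa}, \cite{Sh}; see also \cite{HB}. Write $t^\sigma=t^{2^{n+1}}$ for $t\in\F_Q$, so that $t^{\sigma^2}=t^2$. The exponents $\sigma$ and $\sigma\pm1$ are invertible modulo $Q-1$. We have $B=U\rtimes T$ and $U=X_1\cdots X_{12}$, where $X_j=\{x_j(t):t\in\F_Q\}$ and $x_j$ is Shinoda's $\alpha_j$. Put
\[
Z_j=X_j\cdots X_{12},\quad R=X_7Z_9,\quad R'=X_5Z_8,\quad D=X_2Z_5,\quad S=X_1X_2.
\]
For $(j,k)=(1,2),(4,8),(5,12),(6,11)$, the group $X_jX_k$ is isomorphic to a Sylow $2$-subgroup of $\Sz(Q)$, and $x_j(t)^2=x_k(t^{1+\sigma})$. Above each nontrivial character of its centre $X_k$, it has two irreducible characters, of degree $2^n$ and with field $\Q(i)$. For $j\ne1,4,5,6$ the map $x_j$ is additive.

Writing $[j,k]$ for $[x_j(t),x_k(u)]$, we have
\begin{align*}
&[1,3]\equiv x_4(tu)x_5(t^{1+\sigma}u^\sigma),\quad [2,3]\equiv x_5(tu^\sigma)x_6(tu)&&\bmod Z_7,\\
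&[1,4]\equiv x_5(tu^\sigma)x_6(t^\sigma u)&&\bmod R,\\
&[1,6]\equiv[2,4]\equiv x_7(tu),\quad[3,5]\equiv x_8(tu),\quad[3,6]\equiv x_8(t^\sigma u)&&\bmod Z_9,\\
&[1,9]\equiv[4,7]\equiv x_{10}(t^\sigma u),\quad[2,8]\equiv[5,6]\equiv x_{10}(tu)&&\bmod Z_{11}.
\end{align*}
The commutators $[1,8],[3,7],[4,5]$ lie in $Z_9$, and all other $[j,k]$ with $j<k$ lie in $Z_{11}$. Among those with $j\ge3$ and $k\ge8$, the only nontrivial ones are
\[
[3,11]=[4,10]=[6,9]=[7,8]=x_{12}(tu).
\]
The torus $T\cong(\F_Q^\times)^2$ multiplies the parameters of $x_1,\dots,x_8$ by
\[
a,\quad a^{1+\sigma},\quad b,\quad ab,\quad a^{1+\sigma}b^\sigma,\quad a^{1+\sigma}b,\quad a^{2+\sigma}b,\quad(ab)^{1+\sigma}.
\]

We have $P_a=U_a\rtimes L_a$ and $P_b=U_b\rtimes L_b$, with $L_a=\GL_2(Q)=\SL_2(Q)\times C_{Q-1}$ and $L_b=\Sz(Q)\times C_{Q-1}$. These parabolic subgroups normalize the series
\[
1<Z_{11}<Z_{10}<R<D<U_a=SZ_4,\qquad 1<Z_{12}<Z_8<R'<U_b=Z_3,
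\]
respectively. On each factor of order $Q$, the derived group of the Levi subgroup acts trivially, and its centre permutes the nontrivial elements regularly. The factors of order $Q^2$ in the first series are natural $\SL_2(Q)$-modules. Those of order $Q^4$ in the second are natural $\Sz(Q)$-modules.

\begin{proposition}\label{prop:local}
There are $O$-fixed characters $\psi_0,\psi_1,\psi_2\in\Irr(P_a)$ of defect $10f$ and residue $\pm3$ such that
\[
[P_a]+[P_b]-[B]=\Phi+[\{\psi_0,\psi_1,\psi_2\}].
\]
The character $\psi_0$ is rational and Hamiltonian. The other two are conjugate, with field $\Q(\mu_3)$ and $m=1$. Moreover $k_2(P_a)+k_2(P_b)-k_2(B)=1$.
\end{proposition}

\begin{proof}
For normal subgroups $N<N'$ of $H$, let $H(N'/N)$ be the class of the irreducible characters trivial on $N$ but not on $N'$. Let $H^N$ be the class of all those trivial on $N$. Defects are always computed in $H$. Put $\e(t)=(-1)^{\Tr(t)}$, with the trace taken to $\F_2$, and let $t_j$ be the parameter of $x_j$.

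The Clifford correspondences below are taken over linear characters with values $\pm1$. They therefore preserve fields of values and Schur indices, as well as defects and residues. Unless a factor $3$ is mentioned, $r(\psi)$ is a product of the numbers $Q\pm1$ and $Q\pm2^{n+1}+1$.

\smallskip\noindent
Step 1: Cancellation by induction.

The nonzero vectors of the natural $\SL_2(Q)$-module are partitioned by the conjugates of the line stabilized by a Borel subgroup. The same holds for $\Sz(Q)$ and the two-dimensional subspace stabilized by a Borel subgroup; its conjugates form the L\"uneburg spread. We apply this to the character groups of four of the factors above. By Clifford theory and Lemma~\ref{la:over}(i), induction gives
\begin{align*}
P_a(Z_{11}/1)&=B(Z_{11}/Z_{12}),&P_a(R/Z_{10})&=B(R/Z_9),\\
P_b(Z_8/Z_{12})&=B(Z_8/Z_{10}),&P_b(U_b/R')&=B(U_b/Z_5).
\end{align*}
These bijections commute with all Galois automorphisms, so they also preserve Hamiltonian characters. Hence
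\[
[P_a]+[P_b]-[B]=D_1+D_2+D_3+D_4+P_a^R,
\]
where
\begin{align*}
D_1&=P_b(Z_{12}/1)-B(Z_{12}/1),\\
D_2&=P_a(Z_{10}/Z_{11})-B(Z_{10}/Z_{11}),\\
D_3&=B(R/Z_9)-B(Z_7/Z_8),\\
D_4&=P_b(R'/Z_8)+P_b^{U_b}-B(Z_5/Z_7)-B^{U_b}.
\end{align*}

\smallskip\noindent
Step 2: $D_1=Jz^{6f-n}$.

Up to conjugacy we work over $\lambda=\e(t_{12})$, whose stabilizer in $P_b$ is $U_b\rtimes\Sz(Q)$. By the commutators with values in $X_{12}$, the group $U_b/R'$ permutes the extensions of $\lambda$ to $Z_8$ regularly. So the characters of $U_b$ over $\lambda$ correspond to those of $X_5X_{12}$ over $\lambda$. There are two, of degree $2^nQ^4$, defect $6f-n$ and field $\Q(i)$.

Both are fixed by $\Sz(Q)$ and by $O$, and both extend to $U_b\rtimes\Sz(Q)$. Indeed, the Schur multiplier is trivial unless $Q=8$, and in that case $\alpha$ fixes no nontrivial element of it. The extensions are unique, so they have field $\Q(i)$. By Gallagher's theorem and Lemma~\ref{la:rankone}, all characters occurring in $D_1$ are fixed by $\gamma$ and have $i$ in their fields. They are therefore plain, and $D_1=Jz^{6f-n}$.

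\smallskip\noindent
Step 3: $D_2=z^{7f}$.

Take $\lambda=\e(t_{10})$. The group $Z_6/Z_{11}$ is elementary abelian. By $[1,9],[4,7]$ and then $[2,8],[5,6]$, the group $U_a/Z_6$ permutes the extensions of $\lambda$ to it regularly. So $U_a$ has a unique character over $\lambda$. It has defect $7f$ and is afforded over $\Q$. Since $\SL_2(Q)$ is perfect with trivial multiplier, this character has a unique extension to $U_a\rtimes\SL_2(Q)$, which is also afforded over $\Q$. Gallagher's theorem and Lemma~\ref{la:rankone} give the claim.

\smallskip\noindent
Step 4: $D_3=z^{9f}$.

Here we count the characters of $B/Z_9$ that are nontrivial on both $X_7$ and $X_8$. The torus permutes the pairs of nontrivial characters of these groups regularly, so we count the characters of $U/Z_9$ over $\e(t_7+t_8)$. By $[1,6],[3,5],[3,6]$, its extensions to $Z_5/Z_9$ form one orbit, with stabilizer $X_2Z_4$. Modulo the kernel of an extension, this stabilizer is extraspecial of order $2Q^2$, by $[2,4]$. The image of $X_2Z_5$ in it is elementary abelian of order $2Q$. We obtain one character, induced from a $\pm1$-valued character of $X_2Z_5$, a group of order $Q^9$.

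\smallskip\noindent
Step 5: $D_4=0$.

Lemma~\ref{la:rankone} gives $P_b^{U_b}-B^{U_b}=\Lambda z^{10f}$.

The $T$-orbits of nontrivial characters of $Z_5/Z_7$ are represented by $\e(t_5)$, $\e(t_6)$ and $\e(t_5+t_6)$. Their extensions to the elementary abelian group $U_b/Z_7$ are obtained by multiplying by $\e(ct_3+c't_4)$, with $c,c'\in\F_Q$. In the first two cases $S$ permutes the extensions regularly, by $[1,4]$ and $[2,3]$. The stabilizer in $T$ is cyclic of order $Q-1$, so each case contributes $\Lambda z^{10f}$.

In the third case $x_1(t)$ adds $t^\sigma+t^{\sigma^{-1}}$ to $c'$, while $x_2(t)$ fixes $c'$ and adds $t+t^{\sigma^{-1}}$ to $c$. Both expressions vanish exactly on $\F_2$ and take all values of trace zero. Also $x_1(1)$ adds $c'+1$ to $c$. So the $S$-orbits have representatives $(c,c')=(0,0),(0,1),(1,1)$, with stabilizers $C_2,C_4,C_4$. Therefore
\[
B(Z_5/Z_7)=\bigl(2\Lambda+2z+2(2+J)z^2\bigr)z^{10f}.
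\]

Next, $\Sz(Q)$ acts on the affine space of the $Q^4$ extensions of $\e(t_5)$ from $R'/Z_8$ to the elementary abelian group $U_b/Z_8$. It has no fixed point. Indeed, an $S$-fixed extension would be trivial on $X_7$ by $[1,6]$, contrary to the preceding calculation. Each nontrivial element of odd order is fixed-point-free on the natural module, so it fixes exactly one extension. Hence each of the three torus normalizers
\[
C_{Q-1}\rtimes C_2,\qquad C_{Q+2^{n+1}+1}\rtimes C_4,\qquad C_{Q-2^{n+1}+1}\rtimes C_4
\]
fixes an extension. They are maximal subgroups \cite{Su} and their indices sum to $Q^4$, so they represent all the stabilizers.

The linear characters of these Frobenius groups contribute $2z+2(2+J)z^2$. Their other characters are indexed by the nontrivial classes of odd order of $\Sz(Q)$. As in Lemma~\ref{la:rankone}, these form the $\Gamma$-set $\Lambda$. All the characters are plain, by Lemma~\ref{la:abelian}. Thus
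\[
P_b(R'/Z_8)=\bigl(\Lambda+2z+2(2+J)z^2\bigr)z^{10f},
\]
and $D_4=0$.

\smallskip\noindent
Step 6: Characters of $P_a/R$ attached to singular maps.

Identify $V=U_a/D$ with $\F_Q^2$ through $(t_1,t_4)$, so that $L_aO$ acts in the natural semilinear way. The coordinates $(t_2,t_5,t_6,t_8)$ identify the central subgroup $D/R$ of $U_a/R$ with $V\otimes V^\sigma$, and squaring becomes $v\mapsto v\otimes v^\sigma$. The squares generate $D/R$, so this identification is equivariant. The characters of $D/R$ are
\[
\lambda_s(v\otimes w^\sigma)=\e(\det(v,sw)),
\]
where $s=g\sigma$ runs over the $\sigma$-semilinear maps of $V$. An element $x\in L_a$ acts by $s\mapsto\det(x)\,x^{-1}sx$.

For $s=0$ we get the characters of $V\rtimes L_a$. The stabilizer in $L_a$ of a nontrivial character of $V$ is $\F_Q\rtimes\F_Q^\times$. By Lemma~\ref{la:rankone} the contribution is
\[
\Lambda z^{11f}+\Lambda(\Lambda+1)z^{12f}+(\Lambda+1)z^{12f}
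=\Lambda z^{11f}+(\Lambda+1)^2z^{12f}.
\]

If $s$ has rank one, then $\det(v,sw)=\ell(v)\ell'(w)^\sigma$ for linear forms $\ell,\ell'$. There are two orbits, according as these forms are dependent or not. They are represented by $\e(t_2)$ and $\e(t_5)$.

The first has stabilizer $UT_1$, where $T_1\le T$ is given by $a=1$. Since $U/Z_4=S\times X_3$, the characters trivial on $X_4$ contribute $J(\Lambda+1)z^{12f-n}$. The group $T_1$ permutes the nontrivial characters of $Z_4/Z_5$ regularly. By $[1,3]$ there is one character of $U/Z_5$ over $\e(t_2+t_4)$, and it is induced from a $\pm1$-valued character of $Z_2$. It contributes $z^{11f}$.

For $\lambda=\e(t_5)$, the stabilizer in $L_a$ is a cyclic subgroup $T_\lambda\le T$ of order $Q-1$, and $U_a/\ker\lambda$ is extraspecial. Its faithful character is induced from the $T_\lambda$-invariant character $\e(t_5)$ of $X_4D$. So the characters over $\lambda$ are induced from the linear characters $\e(t_5)\eta$ with $\eta\in\Irr(T_\lambda)$. They contribute $\Lambda z^{10f}$.

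\smallskip\noindent
Step 7: Characters of $P_a/R$ attached to invertible maps.

The element $x$ multiplies $\det g$ by $(\det x)^{1+\sigma}$. So we may assume $\det g=1$, and we must classify the maps $s$ under conjugation by $\SL_2(Q)$.

Let $u=x_3(1)$. Identify $V$ with $\F_Q\otimes\F_4=\F_{Q^2}$, and let $y$ be multiplication by an element of order $Q+1$. Consider
\[
s=\sigma,\qquad s=u\sigma,\qquad s=y\sigma.
\]
The first two satisfy $s^2=\alpha$, and have centralizers $\SL_2(2)\cong S_3$ and $\la u\ra$. For the third, $s^f=y^{(Q^2-1)/3}$ has order $3$. Its centralizer is thus the group of $\sigma$-fixed points of $\la y\ra$, namely $\la s^f\ra$. Since $\frac16+\frac12+\frac13=1$, these three maps represent all orbits.

Put $E=U_a/\ker\lambda_s$. Squaring in $E$ gives the quadratic form $\Tr\det(v,sv)$ on $V$. Its polar form is $\Tr\det(v,sw+s^{-1}w)$, with radical $\{w:s^2w=w\}$.

In the first two cases this radical is $\F_2^2$, so $|Z(E)|=8$. The four extensions $\nu$ of $\lambda_s$ to $Z(E)$ form an affine plane over $\F_2$. Each lies under one character $\theta_\nu$ of $E$, of degree $Q/2$, and of defect $10f+1$ in $U_a$. The quadratic form vanishes on the line $t_1=0$. So $Z(E)$ and the image of $X_4$ generate an abelian subgroup $Y$ of index $Q/2$, and $\theta_\nu=\mu^E$ for any extension $\mu$ of $\nu$ to $Y$. The element $u$ centralizes the image of $X_4$, on which $\mu$ has values $\pm1$. Hence, if $u$ fixes $\nu$, then it fixes $\mu$, and both extensions of $\theta_\nu$ to $E\la u\ra$ are afforded over $\Q(\nu)$.

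(a) Let $s=\sigma$. Then $Z(E)$ is elementary abelian. The group $S_3$ fixes one $\nu$ and permutes the other three transitively. The long orbit gives two characters of defect $10f+2$. For the fixed $\nu$, the character $\theta_\nu$ extends to $E\rtimes S_3$, because the Sylow subgroups of $S_3$ are cyclic. The two extensions are distinguished by their restrictions to $E\la u\ra$, so they are afforded over $\Q$. The three characters of $S_3$ now give defects $10f+2$, $10f+2$, $10f+1$, all with residue $\pm3$. The contribution is $\bigl(\rho z+2(1+\rho)z^2\bigr)z^{10f}$.

(b) Let $s=u\sigma$. The quadratic form is nonzero on the radical, so every $\nu$ has order $4$. The affine involution $u$ has nontrivial linear part, and so is a transposition. As it commutes with complex conjugation, it fixes one conjugate pair and interchanges the other. The fixed pair gives four characters with field $\Q(i)$. For the other pair we have $\mu^u=\bar\mu$. The one resulting character is induced from the faithful character of a dihedral quotient of $Y\la u\ra$ of order $8$, so it is afforded over $\Q$. The contribution is $(z+2Jz^2)z^{10f}$.

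In both (a) and (b), the characters fall into $O$-stable sets of size at most two, so $O$ fixes them, as the notation requires.

(c) Let $s=y\sigma$. Since $s^{2f}$ is fixed-point-free, the radical is zero and $E$ is extraspecial of order $2^{1+2f}$. The number of nonzero singular vectors is divisible by $3$. For plus type this number would be $(2^f-1)(2^{f-1}+1)$, which is prime to $3$ as $f$ is odd. So $E$ has minus type, and the Brauer class of its faithful character $\theta$ is that of the quaternion algebra $(-1,-1)_\Q$.

The character $\theta$ has three extensions to $E\rtimes\la s^f\ra$. The one whose determinant has $2$-power order is rational, and the other two have field $\Q(\mu_3)$. Let $\psi_0,\psi_1,\psi_2$ be the characters of $P_a$ that they induce. These have defect $10f$ and residue $\pm3$. The algebra $(-1,-1)_\Q$ is nonsplit over $\R$ and $\Q_2$ and split over $K_3$. Hence $\psi_0$ is Hamiltonian and $m(\psi_1)=m(\psi_2)=1$. Regarded as an element of $L_aO$, the map $s$ fixes $\lambda_s$, centralizes $s^f$, and projects to a generator of $O$. So $O$ fixes each $\psi_j$.

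\smallskip
The plain contributions of Steps 2--7 add up to $\Phi$. After the cancellations by induction, every character we met was plain, apart from the $\psi_j$. This also proves the assertion on $k_2$.
\end{proof}

\section{The Refined Invariant Conjecture for ${}^2F_4(q^2)$}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G={}^2F_4(2^{2n+1})$ with $n>0$. There is a bijection
\[
\Omega:\bigl(\Irr(G)\setminus\{\St\}\bigr)\sqcup\Irr(B)\longrightarrow\Irr(P_a)\sqcup\Irr(P_b)
\]
which commutes with the field automorphisms and with the Galois group over $\Q_2$, and which satisfies
\[
d(\Omega(\psi))=d(\psi),\qquad c(\Omega(\psi))=c(\psi),\qquad r(\Omega(\psi))\equiv\pm r(\psi)\pmod{2^{n+1}}.
\]
In particular, $\psi$ and $\Omega(\psi)$ have the same field of values and the same Schur index over $\Q_2$.
\end{theorem}

\begin{proof}
We must prove \eqref{eq:goal}. Lemma~\ref{la:local} and Proposition~\ref{prop:local} give $k_1(G)=k_2(G)=1$. A Hamiltonian character has Frobenius--Schur indicator $-1$. By Geck \cite{Ge} and Trefethen and Vinroot \cite{TV}, the only irreducible character of $G$ with that indicator is the cuspidal unipotent character of degree
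\[
\tfrac13Q^2(Q-1)^2(Q^2-Q+1)(Q^4-Q^2+1).
\]
This is our $\chi_{17}$ (it is called $\chi_{21}$ in \cite{TV}). Hence $m(\chi_{17})=2$. Since $k_1(G)=1$, all other irreducible characters of $G$ have $m=1$.

Proposition~\ref{prop:global} now gives
\[
[G]-[\{\St\}]=\Phi+[\{\chi_{17}\}]+[\{\chi_{15},\chi_{16}\}].
\]
Also $[\{\chi_{17}\}]=[\{\psi_0\}]$ by Lemma~\ref{la:class}(i). So it remains to compare $\{\chi_{15},\chi_{16}\}$ with $\{\psi_1,\psi_2\}$.

By Lemma~\ref{la:over}(ii), equivalent sets contribute equally to $k_3$. Lemma~\ref{la:local} therefore shows that the two remaining pairs have equally many $\phi^2$-fixed extensions. By Lemma~\ref{la:class}(ii), $\kappa$ is either trivial on both pairs, or takes each of the two nontrivial values once on each pair. In both cases we can number $\psi_1,\psi_2$ so that $\kappa(\chi_{15})=\kappa(\psi_1)$. Then $\chi_{15}\mapsto\psi_1$, $\chi_{16}\mapsto\psi_2$ is an equivalence, and \eqref{eq:goal} follows.
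\end{proof}

\begin{corollary}
Let $G\le\tilde G\le A$, and let $b$ be a $2$-block of $\tilde G$ of positive defect. Prescribe a defect, a residue, a stabilizer in $A/\tilde G$, a field of values over $\Q_2$ and a Schur index over $\Q_2$. For a radical $2$-chain $C$, let $k(C)$ be the number of irreducible characters of $N_{\tilde G}(C)$ with these invariants whose blocks induce to $b$. Then
\[
\sum_C(-1)^{|C|}k(C)=0,
\]
where $C$ runs over the $\tilde G$-classes of radical $2$-chains.
\end{corollary}

\begin{proof}
Write $\tilde G=GO'$ with $O'\le O$. Since $|O'|$ is odd, $G$ and $\tilde G$ have the same radical $2$-chains, and $b$ covers the principal block of $G$. So $b$ has defect group $U$. The centralizer of $U$ in $BO'$ lies in $U$, so $BO'$ has only one block. By Brauer's first main theorem, $b$ is the only block of $\tilde G$ of positive defect. Thus the characters counted are exactly those of positive defect. Now apply Theorem~\ref{thm:main} and Lemma~\ref{la:over}(ii).
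\end{proof}

\noindent\textbf{Remarks.}
(1) The modulus $2^{n+1}$ cannot be replaced by $2^{n+2}$. After Step 1, the defect $8f-n$ occurs only in $D_1$. There $B$ has only $r=1$ and $r=Q-1$, whereas $P_b$ has characters with $r=Q+2^{n+1}+1\not\equiv\pm1\pmod{2^{n+2}}$.

(2) The field $\Q_2$ cannot be replaced by $\R$ or $\Q$. The groups $G,B,P_a,P_b$ have $Q^2,4,Q+2,Q+2$ real characters of odd degree, respectively, and $Q^2+4\ne2(Q+2)$.

(3) The class $c$ carries more information than the Schur index. In Step 7(c), the group $\la s\ra$ is cyclic of order $3f$, and $\theta$ has a rational extension to $E\rtimes\la s\ra$. So the extensions of $\psi_1,\psi_2$ to $P_aO$ correspond to the characters of $\la s\ra$ that are nontrivial on $s^f$. One of these is $\phi^2$-fixed exactly when $3\nmid f$. Thus for $3\mid f$ the classes $c(\psi_1)$ and $c(\chi_{15})$ are nontrivial, although both characters have Schur index $1$ over $\Q_2$.

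\end{document}
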